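\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ex}{\mathrm{ex}}

\title{Sidorenko exponents of hypergraphs via H\"older's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Sidorenko exponent $s(F)$ of an $r$-partite $r$-graph $F$ is the least $a$ such that $F$ has homomorphism density at least $p^a$ in every $r$-graph of edge density $p$. Hyunwoo Lee bounded $s(F)$ for two families of hypergraphs in which one link contains all the other links of its part. His proof uses dependent random choice and tensor powers.

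We give a short proof of both theorems. They follow from one inequality, which holds for arbitrary links and is proved by a single application of H\"older's inequality. The argument also removes the Sidorenko hypothesis from the first theorem, and this yields Lee's bound on extremal numbers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}

For $r$-graphs $F$ and $H$, let $\Hom(F,H)$ be the set of maps $V(F)\to V(H)$ that send every edge onto an edge. The \emph{homomorphism density} of $F$ in $H$ and the \emph{edge density} of $H$ are
\[
t_F(H):=\frac{|\Hom(F,H)|}{v(H)^{v(F)}}
\qquad\text{and}\qquad
p(H):=\frac{r!\,e(H)}{v(H)^r}.
\]
Sidorenko~\cite{Sid91,Sid93} conjectured that $t_F(H)\ge p(H)^{e(F)}$ whenever $F$ is a bipartite graph. A counterexample was recently announced~\cite{OpenAI}, and the analogue for $r\ge3$ has long been known to fail; see~\cite{Sid93,CLS}. One is thus led to ask for the correct exponent, as in~\cite{NS,Lee}.

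\begin{definition}
Let $F$ be an $r$-partite $r$-graph with at least one edge. Its \emph{Sidorenko exponent} $s(F)$ is the least $a$ such that $t_F(H)\ge p(H)^a$ for every $r$-graph $H$. We call $F$ \emph{Sidorenko} if $s(F)=e(F)$.
\end{definition}

Random hypergraphs show that $s(F)\ge e(F)$. For $r\ge2$, this definition agrees with the supremum used in~\cite{Lee}, and for $r=1$ it makes every $F$ Sidorenko, as is the convention there.

Conlon, Fox and Sudakov~\cite{CFS} proved that a bipartite graph is Sidorenko if one of its vertices is adjacent to the whole opposite part. Lee~\cite{Lee} extended this to hypergraphs and gave an application to extremal numbers. In this paper, we prove his three main theorems by a shorter route.

\subsection{Main theorems}

We begin with the setting of the first two theorems. Let $r\ge2$ and let $F$ be an $r$-partite $r$-graph with last part $\{v_1,\dots,v_k\}$. Isolated vertices affect neither $t_F$ nor the bounds below, so we assume that there are none. The \emph{link} of $v_i$ is the $(r-1)$-graph $M_i$ with edges $e\setminus\{v_i\}$, where $v_i\in e\in E(F)$. Its vertex set $U_i$ is the union of these edges. We say that $F$ has \emph{apex link} $M$ if $M_1=M$ and every $M_i$ is a sub-hypergraph of $M$.

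\begin{theorem}\label{thm:sidorenko}
Suppose that $F$ has apex link $M$ and that every $M_i$ is a union of connected components of $M$. Then
\[
s(F)\le\sum_{i=1}^k s(M_i).
\]
In particular, if every $M_i$ is a disjoint union of Sidorenko $(r-1)$-graphs, then $F$ is Sidorenko.
\end{theorem}

The last sentence gives \cite[Theorem~1.4]{Lee}, and its case $r=2$ is the Conlon--Fox--Sudakov theorem. The second theorem allows arbitrary sub-hypergraphs as links, but asks more of $M$.

\begin{definition}
A hypergraph $M$ is \emph{dominating} if $t_L(G)^{1/e(L)}\le t_M(G)^{1/e(M)}$ for every sub-hypergraph $L$ of $M$ with at least one edge and every hypergraph $G$ of the same uniformity.
\end{definition}

\begin{theorem}[{Lee~\cite[Theorem~1.6]{Lee}}]\label{thm:domination}
Suppose that $F$ has a dominating apex link $M$, and let $d_M(U_i)$ be the number of edges of $M$ that meet $U_i$. Then
\[
s(F)\le\sum_{i=1}^k d_M(U_i).
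\]
\end{theorem}

The third theorem generalizes the bounds of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} and of Erd\H{o}s~\cite{Erdos}. For a hypergraph $L$, form $L(t)$ by taking $t$ new vertices $u$ and using all the sets $e\cup\{u\}$ with $e\in E(L)$ as edges. Put $L(t_1,\dots,t_\ell):=L(t_1,\dots,t_{\ell-1})(t_\ell)$. As usual, $\ex(n,F)$ is the largest number of edges in an $n$-vertex $r$-graph with no copy of $F$.

\begin{theorem}[{Lee~\cite[Theorem~1.8]{Lee}}]\label{thm:extremal}
Let $r>\ell\ge1$ and let $L$ be an $(r-\ell)$-partite $(r-\ell)$-graph with at least one edge. For all positive integers $t_1,\dots,t_\ell$,
\[
\ex\bigl(n,L(t_1,\dots,t_\ell)\bigr)=O_{L,t_1,\dots,t_\ell}\bigl(n^{r-1/\sigma}\bigr),
\qquad\text{where }\sigma=s(L)\prod_{i<\ell}t_i.
\]
\end{theorem}

Chen, Liu, Yang and Ye~\cite{CLYY} showed that this is sharp when $\ell=1$, $L$ is Sidorenko and $t_1$ is large.

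We derive these theorems from the following inequality. For a vertex $v$ of an $r$-graph $H$, let $H_v$ be the $(r-1)$-graph on all of $V(H)$ with edges $e\setminus\{v\}$, where $v\in e\in E(H)$. We write $\E_v$ for the average over $v\in V(H)$, and $M-U_i$ for the result of deleting $U_i$ from $M$, together with all edges that meet it.

\begin{theorem}\label{thm:key}
Suppose that $F$ has apex link $M$. For an $(r-1)$-graph $G$, put
\[
\rho_i(G):=\frac{t_M(G)}{t_{M-U_i}(G)}
\]
if $G$ has an edge, and $\rho_i(G):=0$ otherwise. Then every $r$-graph $H$ satisfies
\[
t_F(H)^{1/k}\ \ge\ \E_v\bigl[(\rho_1(H_v)\cdots\rho_k(H_v))^{1/k}\bigr].
\]
\end{theorem}

The only earlier proof of Lee's first two theorems that we know of is his own, which adapts the dependent random choice argument of~\cite{CFS}. It sorts homomorphisms by a threshold, bounds the total degree of the vertices that support too many exceptional ones, and obtains the result up to a constant factor. Tensor powers then remove the constant. For graphs, Li and Szegedy~\cite{LS} found a shorter proof, which passes to a degree-biased measure and applies Jensen's inequality repeatedly to $\log z$ and $z\log z$. See~\cite{KLL,Szegedy} for developments of their method and its entropy form.

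We borrow from both proofs. The ratios $\rho_i$, their role in counting extensions from $U_i$ to $M$, and the lower bounds on them come from Lee~\cite[Section~4]{Lee}. For $r=2$, the variables $X_2,\dots,X_k$ in our proof are the auxiliary weights of Li and Szegedy. Our contribution is to multiply these variables by the one that counts $F$. All the common neighbourhood sizes then cancel pointwise, so H\"older's inequality finishes the proof in one step. No thresholds, tensor powers, logarithms or changes of measure are needed.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:applications} records two quick consequences, and Section~\ref{sec:prelim} lists the elementary facts that we use. All four theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:concluding} comments on the hypotheses.

\section{Applications}\label{sec:applications}

Neither result of this section is used later. The first is a linear bound for $3$-graphs whose links need not be Sidorenko or dominating.

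\begin{corollary}
If $F$ is a $3$-graph satisfying the hypothesis of Theorem~\ref{thm:sidorenko}, then $s(F)\le2e(F)$.
\end{corollary}

\begin{proof}
Each part of the bipartite graph $M_i$ has at most $e(M_i)$ vertices. As in~\cite{CFS}, add a new vertex adjacent to one whole part. The resulting graph has at most $2e(M_i)$ edges, and it is Sidorenko by the case $r=2$ of Theorem~\ref{thm:sidorenko}. Hence $s(M_i)\le2e(M_i)$, and Theorem~\ref{thm:sidorenko} gives the bound.
\end{proof}

The second is a form of the Conlon--Fox--Sudakov theorem that takes the degree sequence into account. Bounds of this shape go back to Sidorenko~\cite{Sid91}; see also~\cite{CR}.

\begin{corollary}
Let $F$ be a bipartite graph without isolated vertices. Suppose that one part has $k$ vertices, one of which is adjacent to the whole other part. Then every $n$-vertex graph $H$ satisfies
\[
t_F(H)\ge\Bigl(\E_v\bigl[(d_H(v)/n)^{e(F)/k}\bigr]\Bigr)^k.
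\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:key}, noting that $\rho_i(H_v)=(d_H(v)/n)^{|U_i|}$ and $\sum_i|U_i|=e(F)$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Densities}

A hypergraph with no edges, including the one with no vertices, has homomorphism density $1$. Densities multiply over disjoint unions. An $(r-1)$-partite $(r-1)$-graph maps to a single edge, so it has positive density in every $(r-1)$-graph with an edge. In particular, the ratios $\rho_i$ are well defined.

Since each edge of an $r$-graph $H$ contains $r$ vertices, $\E_v[p(H_v)]=p(H)$. By convexity,
\begin{equation}\label{eq:convex}
\E_v\bigl[p(H_v)^b\bigr]\ge p(H)^b\qquad\text{for all }b\ge1.
\end{equation}

\subsection{H\"older's inequality}

For nonnegative random variables $X_1,\dots,X_k$ on a finite probability space,
\begin{equation}\label{eq:holder}
\bigl(\E[X_1]\cdots\E[X_k]\bigr)^{1/k}\ge\E\bigl[(X_1\cdots X_k)^{1/k}\bigr].
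\end{equation}

\section{Proof of main theorems}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:key}}

\begin{proof}
Choose a vertex $v\in V(H)$ and a map $\phi\colon V(M)\to V(H)$ uniformly and independently. Define the events
\[
A:=\{\phi\in\Hom(M,H_v)\}
\qquad\text{and}\qquad
A_i:=\{\phi|_{U_i}\in\Hom(M_i,H_v)\},
\]
and put $f_i:=\Pr(A_i\mid\phi)$ and $g_i:=t_{M-U_i}(H_v)$. Thus $f_i$ depends only on $\phi|_{U_i}$ and $g_i$ depends only on $v$. Both are positive on $A$. With the convention $0/0=0$, let
\[
X_1:=\one_A\,f_2\cdots f_k
\qquad\text{and}\qquad
X_i:=\frac{\one_A}{f_i\,g_i}\quad(2\le i\le k).
\]

Extend $\phi$ to $V(F)$ by sending $v_1$ to $v$ and sending $v_2,\dots,v_k$ to independent uniform vertices. Given $v$ and $\phi$, the extension is a homomorphism with probability $X_1$. Hence $\E[X_1]=t_F(H)$.

Now let $i\ge2$. For $A$ to occur, $A_i$ must occur and the rest of $\phi$ must be a homomorphism from $M-U_i$ to $H_v$. So $\Pr(A\mid v,\phi|_{U_i})\le\one_{A_i}\,g_i$. Averaging first over the values of $\phi$ outside $U_i$ and then over $v$ gives
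\[
\E[X_i]\le\E\Bigl[\frac{\one_{A_i}}{f_i}\Bigr]=\E\Bigl[\frac{f_i}{f_i}\Bigr]\le1.
\]

The factors $f_i$ cancel in the product $X_1\cdots X_k$. Since $\Pr(A\mid v)=t_M(H_v)$, inequality~\eqref{eq:holder} yields
\[
t_F(H)^{1/k}
\ge\E\Bigl[\frac{\one_A}{(g_2\cdots g_k)^{1/k}}\Bigr]
=\E_v\Bigl[\frac{t_M(H_v)}{(g_2\cdots g_k)^{1/k}}\Bigr].
\]
As $U_1=V(M)$, we have $g_1=1$, so the last expression equals $\E_v[(\rho_1(H_v)\cdots\rho_k(H_v))^{1/k}]$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:sidorenko} and~\ref{thm:domination}}

\begin{proof}
It suffices to show, for every $(r-1)$-graph $G$, that
\begin{equation}\label{eq:ratio}
\rho_i(G)\ge p(G)^{a_i},
\end{equation}
where $a_i=s(M_i)$ for Theorem~\ref{thm:sidorenko} and $a_i=d_M(U_i)$ for Theorem~\ref{thm:domination}. Indeed, each $a_i$ is at least $1$, so $a:=\sum_i a_i\ge k$. Theorem~\ref{thm:key} and \eqref{eq:convex} then give
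\[
t_F(H)^{1/k}\ge\E_v\bigl[p(H_v)^{a/k}\bigr]\ge p(H)^{a/k},
\]
that is, $s(F)\le a$. In checking \eqref{eq:ratio} we may assume that $G$ has an edge, as otherwise both sides vanish.

In Theorem~\ref{thm:sidorenko}, $M$ is the disjoint union of $M_i$ and $M-U_i$. Therefore
\[
\rho_i(G)=t_{M_i}(G)\ge p(G)^{s(M_i)}.
\]
For the last sentence of that theorem, a disjoint union of Sidorenko hypergraphs is Sidorenko, and $\sum_i e(M_i)=e(F)$.

In Theorem~\ref{thm:domination}, let $m=e(M)$. The hypergraph $M-U_i$ has $m-a_i$ edges, so domination gives $t_{M-U_i}(G)\le t_M(G)^{1-a_i/m}$; this is trivial if $a_i=m$. Domination of a single edge gives $t_M(G)^{1/m}\ge p(G)$. Therefore
\[
\rho_i(G)\ge t_M(G)^{a_i/m}\ge p(G)^{a_i}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:extremal}}

Theorem~\ref{thm:sidorenko} replaces the separate lifting lemma of~\cite{Lee}. What remains is the usual K\H{o}v\'ari--S\'os--Tur\'an double count, which Lee also uses.

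\begin{proof}
Taking all links equal in Theorem~\ref{thm:sidorenko} shows that $s(J(t))\le t\,s(J)$ for every partite hypergraph $J$. Hence $K:=L(t_1,\dots,t_{\ell-1})$ satisfies $s(K)\le\sigma$, where $K=L$ if $\ell=1$. Put $q:=v(K)$, and let $H$ be an $n$-vertex $r$-graph with no copy of $K(t_\ell)$.

Choose $v\in V(H)$ and $\phi\colon V(K)\to V(H)$ uniformly and independently. The map $\phi$ fails to be injective with probability at most $\binom q2/n$. If it is injective, then fewer than $q+t_\ell$ vertices $v$ satisfy $\phi\in\Hom(K,H_v)$, since any $t_\ell$ of them outside the image of $\phi$ would complete a copy of $K(t_\ell)$. By \eqref{eq:convex},
\[
p(H)^\sigma\le\E_v\bigl[p(H_v)^\sigma\bigr]\le\E_v\bigl[t_K(H_v)\bigr]
=\Pr\bigl(\phi\in\Hom(K,H_v)\bigr)\le\frac{\binom q2+q+t_\ell}{n}.
\]
Thus $e(H)=p(H)n^r/r!=O(n^{r-1/\sigma})$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

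The hypotheses of Theorems~\ref{thm:sidorenko} and~\ref{thm:domination} enter only through \eqref{eq:ratio}. Any exponents $a_i\ge1$ for which \eqref{eq:ratio} holds give $s(F)\le\sum_i a_i$. For example, Theorem~\ref{thm:domination} needs the domination inequality only for a single edge and for the hypergraphs $M-U_i$. For graphs, comparisons of this kind also appear in the notion of weak domination of Coregliano and Razborov~\cite{CR}.

The estimate $\Pr(A\mid v,\phi|_{U_i})\le\one_{A_i}\,g_i$ ignores every edge of $M$ outside $M_i$ that meets $U_i$. This is why Theorem~\ref{thm:domination} has $d_M(U_i)$ in place of $e(M_i)$. Some loss is unavoidable in methods that bound Sidorenko exponents of arbitrary hypergraphs, since these can exceed the number of edges. It would be interesting to know how much of this particular loss can be recovered, for instance for the $3$-uniform tight cycles studied in~\cite{CLS,Lee}.

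\end{document}
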